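\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Biharmonic maps in every homotopy class]{Biharmonic maps in every homotopy class from surfaces into compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No harmonic map from a torus to the two-sphere has degree $\pm1$.
We prove that every rectangular flat torus and every torus of revolution admits infinitely many biharmonic maps of these degrees into the round sphere.
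More generally, let a closed oriented surface have an isometric reflection whose fixed set is disconnected and separates the surface.
Then every homotopy class of maps into a simply connected compact symmetric space contains infinitely many proper biharmonic maps.
\end{abstract}

\maketitle

\section{Introduction}

A smooth map $\varphi:(M,g)\to(N,h)$ is harmonic if its tension field $\tau(\varphi)$ vanishes. It is biharmonic if it is critical for
\[
E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2\,v_g .
\]
This functional was put forward by Eells and Lemaire \cite{EL}, and its variational formulas are due to Jiang \cite{J}. A biharmonic map which is not harmonic is called \emph{proper}.

For closed $M$ and non-positively curved $N$ there are no proper biharmonic maps \cite{J}. For the corresponding local problem for hypersurfaces, see the recent work \cite{FHY}. Compact symmetric spaces are therefore the natural targets in which to look for examples. Ohno, Sakai and Urakawa \cite{OSU} found all the proper biharmonic regular orbits of commutative Hermann actions of cohomogeneity one, for a simple group. There, as in most known constructions, a continuous symmetry reduces the problem to an algebraic or an ordinary differential equation.

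A basic question is whether biharmonic maps exist in homotopy classes where harmonic maps do not. The classical test case is the theorem of Eells and Wood \cite{EW}: whatever the metrics, no harmonic map $T^2\to S^2$ has degree $\pm1$. Wang, Ou and Yang \cite{WOY} asked:

\smallskip
\emph{Is there a proper biharmonic map $T^2\to S^2$ of degree $\pm1$?}
\smallskip

\noindent
They studied an explicit family of maps on the square flat torus and on the standard tori of revolution, and found no example in it. The usual methods do not apply. The functional $E_2$ is not coercive, and a map which is equivariant under a circle action on $T^2$ has degree zero.

We answer the question affirmatively for all these tori, as a special case of a general existence theorem. Let $(M,g)$ be a closed oriented surface with an isometric reflection whose fixed set consists of at least two circles and cuts $M$ into two halves. Nothing else is assumed about the genus or the metric. We obtain the following (cf. Theorem~\ref{thm:main} and Corollary~\ref{cor:sym}).
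\begin{enumerate}
\item For every $d\in\Z$ there are infinitely many proper biharmonic maps of degree $d$ from $(M,g)$ to the round sphere $S^2$.
\item If $N$ is a simply connected symmetric space of compact type, every homotopy class of maps $M\to N$ contains infinitely many proper biharmonic maps.
\end{enumerate}
Metrics without such a reflection are not treated (cf. Remark~\ref{rem:open}).

Our maps are nearly constant on each half of $M$. Across the $i$-th fixed circle they pass from the south pole to the north pole in a thin layer, which we call a \emph{wall}, and along this circle they wind $j_i$ times. Each $|j_i|$ is large, while the degree $\sum j_i$ is fixed. The wall is constructed in Section~3. It is not explicit, but its second variation factors into two operators of second order. In Section~4 this allows us to find all the frequencies at which the wall is degenerate. In Section~5 we choose the $j_i$ so as to avoid the one resonant frequency, and we invert the linearized operator.

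Several ideas come from elsewhere. The second order equation of Lemma~\ref{lem:factor} is the harmonic map equation of the hyperbolic half-space $H^4$. Its relation to flat biharmonic maps reflects conformal invariance in dimension four (cf. \cite{Be}, \cite{LO}). The use of holomorphic sections as negative directions is familiar from \cite{MM}. Concentration along curves for non-resonant parameters was developed for second order scalar equations by Malchiodi and Montenegro \cite{MaM} and by del Pino, Kowalczyk and Wei \cite{DKW}.

\section{Preliminaries}

Let $\nabla$ be the induced connection on $\varphi^{-1}TN$, and let
\[
JV=\nabla^*\nabla V-\sum_iR^h(V,d\varphi(e_i))d\varphi(e_i)
\]
be the Jacobi operator. If $\varphi_\lambda$ is a variation with variation field $V$, then at $\lambda=0$
\begin{equation}\label{eq:var}
\nabla_\lambda\tau(\varphi_\lambda)=-JV,\qquad
\frac{d}{d\lambda}E_2(\varphi_\lambda)=-\int_M h(\tau_2(\varphi),V)\,v_g ,
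\end{equation}
where $\tau_2(\varphi)=J\tau(\varphi)$. Put $L_\varphi V=-\nabla_\lambda\tau_2(\varphi_\lambda)|_{\lambda=0}$. This is the Hessian at $V=0$ of $V\mapsto E_2(\exp_\varphi V)$, so it is formally self-adjoint. Differentiating $J\tau$ gives
\begin{equation}\label{eq:LJ}
L_\varphi=J^2+B_\varphi ,
\end{equation}
where $B_\varphi$ has order at most one and each of its coefficients contains a factor $\tau(\varphi)$ or $\nabla\tau(\varphi)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ products and norms.

\begin{definition}\label{def:mirror}
A \emph{mirror with $k$ circles} of a closed connected oriented Riemannian surface $(M,g)$ is an isometric involution $\iota$ with the following property. There is a compact domain $\Omega$ with $k$ boundary circles such that $M=\Omega\cup\iota\Omega$, and $\Omega\cap\iota\Omega=\partial\Omega$ is the fixed set of $\iota$.
\end{definition}

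We regard $S^2$ as the unit sphere in $\mathbb C\times\R$. Let $R$ be the reflection in the equator, and $R_\alpha$ the rotation by the angle $\alpha$ about the vertical axis. A map $\varphi:M\to S^2$ is \emph{symmetric} if $\varphi\circ\iota=R\circ\varphi$. A vector field $V$ along such a map is symmetric if $V\circ\iota=RV$. The field $\tau_2(\varphi)$ is then symmetric, and $L_\varphi$ preserves symmetric fields.

\section{A biharmonic wall}

{\bf 3.1.} We begin with a factorization of the bitension field.

\begin{lemma}\label{lem:factor}
Let $u$ be a map from the flat $(t,z)$-plane to a Riemannian manifold, and put $F=\tau(u)-\frac2t u_t$. Then $\tau_2(u)=t^{-1}J(tF)$ for $t\ne0$. If $F=0$, then $u$ is biharmonic and
\begin{equation}\label{eq:factor}
L_uV=t^{-1}J(tKV),\qquad K=J+\frac2t\nabla_t .
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{eq:var} to translations gives $Ju_t=-\nabla_t\tau(u)$. Hence
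\[
J\Big(\frac2tu_t\Big)=-\frac2t\nabla_t\tau(u)+\frac4{t^2}\nabla_tu_t-\frac4{t^3}u_t=-\frac2t\nabla_tF .
\]
Thus $\tau_2(u)=JF-\frac2t\nabla_tF=t^{-1}J(tF)$. The linearization of $F$ is $-K$, which gives \eqref{eq:factor}.
\end{proof}

For a function $\theta(t)$ we write $s=\sin\theta$, $c=\cos\theta$, $\omega=\theta'$ and
\[
u(t,z)=(ce^{iz},s),\qquad e_1=(-se^{iz},c),\qquad e_2=(ie^{iz},0).
\]
Then
\begin{equation}\label{eq:frame}
u_t=\omega e_1,\quad u_z=ce_2,\quad \nabla_te_1=\nabla_te_2=0,\quad \nabla_ze_1=-se_2,\quad \nabla_ze_2=se_1 .
\end{equation}
So $F=0$ is the equation
\begin{equation}\label{eq:ode}
\theta''+sc=\frac2t\theta' .
\end{equation}
We call a function \emph{rapidly decaying} if it and all its derivatives are $O(e^{-\delta|t|})$ for every $\delta<1$.

\begin{proposition}\label{prop:wall}
There is a smooth odd solution $\theta:\R\to(-\pi/2,\pi/2)$ of \eqref{eq:ode} such that $\sigma=2\omega/t$ is smooth and positive for $t>0$, and $\sigma'(0)>0$. The functions $c$ and $\sigma$ decay rapidly, $\omega<c$, and
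\begin{equation}\label{eq:sigma}
\sigma''=-\cos(2\theta)\,\sigma,\qquad t\sigma'=\sigma-2sc .
\end{equation}
\end{proposition}

\begin{proof}
For $A>0$ solve
\[
\theta'=t\sigma/2,\qquad \sigma''=-\cos(2\theta)\sigma,\qquad \theta(0)=\sigma(0)=0,\quad\sigma'(0)=A .
\]
The solution is global and odd. The function $t\sigma'-\sigma+\sin2\theta$ is constant, hence zero. This gives \eqref{eq:sigma} and \eqref{eq:ode}.

Let $\mathcal A_-$ be the set of $A$ for which $\sigma$ has a positive zero before $\theta$ reaches $\pi/2$. Let $\mathcal A_+$ be the set for which these events occur in the opposite order, an event which never occurs being counted as later. They cannot occur at the same time, since \eqref{eq:sigma} would give $\sigma=\sigma'=0$. The first crossing is transversal, so $\mathcal A_\pm$ are disjoint open sets.

As $A\to0$ we have $\theta\to0$ and $\sigma/A\to\sin t$ locally uniformly, so small $A$ lie in $\mathcal A_-$. By Sturm comparison $\sigma\ge A\sin t$ on $[0,\pi]$, so large $A$ lie in $\mathcal A_+$. Hence some $A$ lies in neither set. For this $A$ we have $\sigma>0$ and $0<\theta<\pi/2$ on $(0,\infty)$.

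Now $\int_0^\infty t\sigma\,dt\le\pi$ and $|\sigma''|\le\sigma$, so $\sigma$ and $t\sigma'$ tend to zero. By \eqref{eq:sigma}, $\theta\to\pi/2$. Then $\sigma''=(1+o(1))\sigma$, which gives the rapid decay. Finally $c^2-\omega^2$ is even, has derivative $-2\omega\sigma<0$ for $t>0$, and tends to zero. So it is positive.
\end{proof}

We fix this solution. The proper biharmonic map $u$ is the \emph{wall}. Its tension field is $\sigma e_1$.

\medskip
{\bf 3.2.} We need one inequality for the profile. Put
\[
r=\frac\omega c\in[0,1),\qquad \mu=c^2-s'=c^2(1-r),\qquad \chi=\sigma'+s\sigma,\qquad b=2s-\frac{\mu'}{\mu}.
\]
The functions $r,\mu,\chi$ are even and $b$ is odd. By \eqref{eq:sigma},
\begin{equation}\label{eq:chi}
\chi'=s\chi-\mu\sigma .
\end{equation}

\begin{lemma}\label{lem:ineq}
We have $\chi>0$ on $\R$. On $(0,\infty)$ we have $b>0$ and $b\chi\le\mu\sigma$.
\end{lemma}

\begin{proof}
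By \eqref{eq:chi}, $\chi\exp(-\int_0^ts)$ decreases strictly to zero on $[0,\infty)$. So $\chi>0$.

For $t>0$ put $\rho=r/(t(1-r))$. Equations \eqref{eq:ode} and \eqref{eq:sigma} give
\begin{gather*}
s'=rc^2,\qquad r'=(1-r)\big(2\rho-(1+r)s\big),\qquad b=2\rho+(1+r)s,\\
\frac\chi\sigma=\frac{1-r}{r}(\rho-s),\qquad \rho'=\frac{1+r}{r}\rho(\rho-s).
\end{gather*}
Hence $\rho>s$ and $b>3s$, and $r,\rho,b$ are increasing.

We claim that $b'>\mu$ wherever $b\chi\ge\mu\sigma$. At such a point $b(\rho-s)\ge rc^2$, so
\[
b'\ge2\rho'+(1+r)s'\ge(1+r)c^2\Big(\frac{2\rho}b+r\Big)=c^2(1+r)^2\Big(1-\frac sb\Big).
\]
If $r\ge1/7$, the claim follows from $s/b<1/3$ and $\frac23(1+r)^2>1-r$. Let $r<1/7$. Since $r$ increases, $s\le tr$, and so
\[
s^2\le s\rho\le r^2/(1-r)\le1/42 .
\]
Together with $b\rho\ge rc^2$ this gives $s/b\le r/((1-r)c^2)\le2r$. The claim follows from $(1+r)^2(1-2r)>1-r$.

By \eqref{eq:chi}, the function $G=\mu\sigma/b-\chi$ satisfies
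\[
G'=\Big(s-\frac\mu b\Big)G+\frac{\mu\sigma}{b^2}(\mu-b').
\]
Suppose $G(t_1)<0$. By the claim, $G\exp\int_{t_1}^t(\mu/b-s)$ decreases as long as $G\le0$, hence for all $t\ge t_1$. But this function tends to zero, since $G\to0$ and $\mu/b$ is integrable at infinity. This is a contradiction.
\end{proof}

\section{The second variation of the wall}

{\bf 4.1.} Write $L=L_u$. By \eqref{eq:frame}, the operators $J,K,L$ preserve the fields of the form
\[
e^{i\xi z}\big(m(t)e_1-ia(t)e_2\big),\qquad \xi\in\R .
\]
They act on the pair $(m,a)$ by real operators $J_\xi$, $K_\xi=J_\xi+\frac2t\partial_t$ and $L_\xi=t^{-1}J_\xi tK_\xi$, where
\[
J_\xi=-\partial_t^2+P_\xi,\qquad
P_\xi=\begin{pmatrix}\xi^2+s^2-c^2&-2\xi s\\-2\xi s&\xi^2+s^2-\omega^2\end{pmatrix}.
\]
Changing the sign of $a$ exchanges $\xi$ and $-\xi$.

The field is symmetric with respect to $t\mapsto-t$ exactly when $m$ is odd and $a$ is even. We then call $(m,a)$ \emph{symmetric}. In the opposite case, where $m$ is even and $a$ is odd, we call it \emph{antisymmetric}.

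The limits of $P_\xi$ at $\pm\infty$ have the eigenvalues $(\xi-1)^2$ and $(\xi+1)^2$. By \eqref{eq:LJ}, the coefficients of $J_\xi$ and of $L_\xi$ converge exponentially. We use freely the standard asymptotic description of solutions of such systems.

Let $0\le\xi\le1$. Put
\[
D=\partial_t+s-\xi,\qquad p_0=\exp\int_0^t(\xi-s).
\]
Let $\mathcal D$ be the space of bounded functions $p\in H^1_{\rm loc}(\R)$ with $Dp\in L^2$. Then $p_0\in\mathcal D$ and $Dp_0=0$. Cutting off at a large scale shows that compactly supported functions are dense in $\mathcal D$ for the norm $\|Dp\|+\|\mu^{1/2}p\|$.

\begin{lemma}\label{lem:poincare}
If $p\in\mathcal D$ and $\int\mu pp_0=0$, then $\int\mu p^2\le\int(Dp)^2$.
\end{lemma}

\begin{proof}
By density we may assume that $p$ has compact support. Then so does $\phi=p_0^{-1}\int_t^\infty\mu pp_0$, and $D^*\phi=\mu p$, where $D^*=-\partial_t+s-\xi$.

Write $\phi=\chi x$ and $\nu=\chi^2/\mu$. By \eqref{eq:chi},
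\[
D^*\phi=\mu\sigma x-\chi(x'+\xi x),\qquad(\sigma\chi)'=\chi^2-\mu\sigma^2,\qquad \nu'=b\nu-2\sigma\chi .
\]
Integration by parts therefore gives
\[
\int\frac{(D^*\phi)^2}{\mu}-\int\phi^2=\int\nu\,(x'^2+\xi^2x^2-\xi bx^2).
\]
By Lemma~\ref{lem:ineq}, $\nu'\le-b\nu$ on $(0,\infty)$. Hence the even function $\gamma=\nu^{-1}\int_t^\infty b\nu$ takes values in $[0,1]$. Since $(\nu\gamma)'=-b\nu$, the last integral equals
\[
\int\nu\big((x'-\xi\gamma x)^2+\xi^2(1-\gamma^2)x^2\big)\ge0 .
\]
Thus $\|\phi\|^2\le\int\mu p^2$. The lemma follows from $\int\mu p^2=\int\phi\,Dp\le\|\phi\|\|Dp\|$.
\end{proof}

\begin{proposition}\label{prop:J}
There is exactly one $\xi\ge0$ for which $J_\xi w=0$ has a non-zero bounded antisymmetric solution. This value $\xi_*$ lies in $(1,\sqrt2)$. The solution $w_*$ is unique up to a factor and decays exponentially.
\end{proposition}

\begin{proof}
An antisymmetric pair $w=(m,a)$ is determined by $p=m+a$, and $a$ is the odd part of $p$. For $w\in H^1$,
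\begin{equation}\label{eq:form}
(J_\xi w,w)=\int p'^2+\big((\xi-s)^2-c^2\big)p^2+(c^2-\omega^2)a^2 .
\end{equation}

First let $0\le\xi\le1$. The right side of \eqref{eq:form} equals
\[
Q(p)=\int(Dp)^2-\mu p^2+(1+r)\mu a^2 ,
\]
which is defined on all of $\mathcal D$. Since $r<1$,
\[
Q(p_0)=\int\mu\,e^{-2\int_0^ts}\big((1+r)\sinh^2\xi t-\cosh2\xi t\big)<0 .
\]

Let $w$ be a bounded antisymmetric solution. If $\xi<1$ it decays exponentially. If $\xi=1$ it converges exponentially to multiples of $(1,\pm1)$ as $t\to\pm\infty$. In both cases $p\in\mathcal D$, and by density $p$ lies in the kernel of the bilinear form of $Q$. Choose $\lambda$ with $\int\mu(p+\lambda p_0)p_0=0$. Lemma~\ref{lem:poincare} gives
\[
\lambda^2Q(p_0)=Q(p+\lambda p_0)\ge\int(1+r)\mu\,(p+\lambda p_0)_{\rm odd}^2 .
\]
So $\lambda=0$ and $a=0$. If $\xi>0$, the second component of $J_\xi w=0$ gives $m=0$. If $\xi=0$, then $m$ and $\sigma$ solve the same equation. Their Wronskian vanishes at infinity, so $m(0)=0$. As $m$ is even, $m=0$.

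Now let $\xi>1$. The essential spectrum of $J_\xi$ is $[(\xi-1)^2,\infty)$. The matrix $\partial_\xi P_\xi$ is positive definite for $\xi\ge1$, so the form \eqref{eq:form} increases strictly with $\xi$. At $\xi=1$ it takes negative values, and it is non-negative on a hyperplane by Lemma~\ref{lem:poincare}. Hence for $\xi>1$ at most one eigenvalue, counted with multiplicity, is non-positive. At $\xi=\sqrt2$ the form is positive, because
\[
(\xi-s)^2-c^2=2(s-\xi/2)^2+\xi^2/2-1 .
\]
So the lowest eigenvalue vanishes exactly once, at a point of $(1,\sqrt2)$.
\end{proof}

Put $Z=(0,c)$ and $Z_1=(t\omega,0)$. These pairs come from rotating the target and from dilating $t$. Equation \eqref{eq:ode} gives
\begin{equation}\label{eq:KZ}
K_\xi Z=(-2\xi sc,\ \xi^2c),\qquad K_0Z_1=(2sc,0).
\end{equation}

\begin{proposition}\label{prop:K}
Let $v$ be a smooth bounded symmetric solution of $K_\xi v=0$. Then $v$ is a multiple of $Z$, and $v=0$ if $\xi\neq0$.
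\end{proposition}

\begin{proof}
The equation at $t=0$ shows that $v=(m,a)$ satisfies
\[
m=O(t^3),\qquad a=a_0(1-\xi^2t^2/2)+O(t^4).
\]
So $\tilde v=v-a_0Z$ is $O(t^2)$. The operator $K_\xi$ is formally self-adjoint for the weight $t^{-2}$. Green's formula gives
\[
\int_\delta^\infty t^{-2}\langle K_\xi Z,v\rangle=\delta^{-2}(c'a-ca')(\delta)=\xi^2a_0/\delta+O(\delta).
\]
Since $\langle K_\xi Z,Z\rangle=\xi^2(1-s^2)$ and $K_\xi\tilde v=-a_0K_\xi Z$, we obtain
\begin{equation}\label{eq:neg}
\int_0^\infty t^{-2}\big(|\tilde v'|^2+\langle P_\xi\tilde v,\tilde v\rangle\big)=-\xi^2a_0^2\int_0^\infty t^{-2}s^2 .
\end{equation}

On the other hand, $s''-\frac2ts'+(c^2+\omega^2)s=0$, and therefore
\[
\int_0^\infty t^{-2}\big(|\tilde v'|^2-(c^2+\omega^2)|\tilde v|^2\big)=\int_0^\infty t^{-2}s^2\,|(\tilde v/s)'|^2\ge0 .
\]
For $t>0$ the matrix $P_\xi+(c^2+\omega^2)I$ has diagonal entries $\xi^2+s^2+\omega^2$ and $\xi^2+1$. Both exceed $\xi^2+s^2\ge2|\xi s|$, so the matrix is positive definite. Hence the left side of \eqref{eq:neg} is positive unless $\tilde v=0$. It follows that $\tilde v=0$ and $\xi a_0=0$.
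\end{proof}

\medskip
{\bf 4.2.} We return to the fourth order operator. Put $\langle t\rangle=(1+t^2)^{1/2}$ and
\[
\|v\|_{l,j}=\|\langle t\rangle^{-j}v\|_{H^l}.
\]

\begin{theorem}\label{thm:spec}
\begin{enumerate}
\item For $\xi\ge0$, the symmetric solutions of $L_\xi v=0$ with $\|v\|_{0,2}<\infty$ are the multiples of $Z$ if $\xi=0$, the multiples of $v_*=tw_*$ if $\xi=\xi_*$, and zero otherwise.
\item The derivative of $(L_\xi v_*,v_*)$ at $\xi=\xi_*$ is positive.
\item Put $Z_\xi=Z+\xi Z_1$. Then $L_\xi Z_\xi$ is a polynomial in $\xi$ with rapidly decaying coefficients. Its lowest term is $\xi^2Y$, where the first component of $Y$ is zero and $\kappa=(Y,Z)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\xi\ne1$, such a solution decays exponentially. If $\xi=1$, it equals $(\alpha_0+\alpha_1t)(1,1)$ up to an exponentially small error as $t\to+\infty$. In either case
\[
w=\tfrac t2K_\xi v=\tfrac t2J_\xi v+v'
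\]
is smooth, bounded and antisymmetric, and $J_\xi w=0$.

If $\xi\ne\xi_*$, Proposition~\ref{prop:J} gives $w=0$. For $\xi=1$ this forces $\alpha_1=0$. So $v$ is bounded, and Proposition~\ref{prop:K} applies. For $\xi=\xi_*$ we use the identity
\begin{equation}\label{eq:Ktw}
K_\xi(tw)=tJ_\xi w+2w/t .
\end{equation}
It shows that $K_\xi(v-tw)=0$, so $v=tw$ by Proposition~\ref{prop:K}. Conversely, $L_0Z=0$ and $L_{\xi_*}v_*=0$ by \eqref{eq:KZ} and \eqref{eq:Ktw}.

(2) By \eqref{eq:Ktw},
\[
(L_\xi v_*,v_*)=\|tJ_\xi w_*\|^2+2(J_\xi w_*,w_*).
\]
Its derivative at $\xi_*$ is $2(\partial_\xi P_\xi w_*,w_*)>0$.

(3) By \eqref{eq:KZ}, $K_\xi Z_\xi=(\xi^3t\omega,\ \xi^2\phi)$ with $\phi=c-2ts\omega$. Put $A_0=-\partial_t^2+s^2-\omega^2$. Then $Y=(0,\ A_0\phi-2\phi'/t)$. We have $A_0c=2s\omega/t$ and $\phi(0)=1$. Integration by parts gives
\[
\frac\kappa2=\int_0^\infty\Big(\frac{2s\omega}{t}\phi+2(\phi-1)\Big(\frac ct\Big)'\Big)
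=\int_0^\infty\Big(\frac{2s\omega}t+\frac{2c(1-\phi)}{t^2}\Big)>0 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:uniform}
Given $\delta>0$ and $\Xi>2$, there is a constant $C$ such that the following hold for all complex symmetric pairs $v$ with $\|v\|_{4,2}<\infty$.
\begin{enumerate}
\item If $1/2\le|\xi|\le\Xi$ and $|\xi|\ne\xi_*$, then
\[
\|v\|_{2,4}\le\delta\|v\|_{4,2}+C\big||\xi|-\xi_*\big|^{-1}\|L_\xi v\|_{0,4}.
\]
\item If $0<|\xi|\le1/2$, $(v,Z)=0$ and $\alpha\in\mathbb C$, then
\[
|\xi\alpha|+\|v\|_{2,4}\le\delta\|v\|_{4,2}+C|\xi|^{-1}\|L_\xi(\alpha Z+v)\|_{0,4}.
\]
\item If $(v,Z)=0$, then $\|v\|_{2,4}\le\delta\|v\|_{4,2}+C\|L_0v\|_{0,4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one of the inequalities fails along a sequence with $C\to\infty$. We may take $\xi\ge0$ and normalize the left side to be $1$. Then $\|v\|_{4,2}\le1/\delta$. After passing to a subsequence, $\xi$ converges and $v$ converges in $\|\cdot\|_{2,4}$. By Theorem~\ref{thm:spec}(1), only two possibilities remain.

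The first is that $\xi\to\xi_*$ in (1), and $v\to\lambda v_*$ with $\lambda\neq0$. By Theorem~\ref{thm:spec}(2),
\[
(L_\xi v,v_*)=\big(v,(L_\xi-L_{\xi_*})v_*\big)=(\xi-\xi_*)(\lambda'+o(1)),\qquad\lambda'\ne0 .
\]
This contradicts $\|L_\xi v\|_{0,4}=o(|\xi-\xi_*|)$.

The second is that $\xi\to0$ in (2). Write $\alpha Z+v=\alpha Z_\xi+\tilde v$, where $\tilde v=v-\xi\alpha Z_1$ is orthogonal to $Z$. By Theorem~\ref{thm:spec}(3), $\|L_\xi\tilde v\|_{0,4}\to0$. Hence $\tilde v\to0$, and $|\xi\alpha|$ stays away from zero. Then
\[
\big(L_\xi(\alpha Z+v),Z_\xi\big)=\alpha\xi^2(\kappa+o(1))+O(\xi^2),
\]
which contradicts $\|L_\xi(\alpha Z+v)\|_{0,4}=o(\xi)$.
\end{proof}

\section{Walls along a mirror}

Let $(M,g)$ have a mirror with $k\ge2$ circles $\Gamma_1,\dots,\Gamma_k$, of lengths $\ell_1,\dots,\ell_k$. Fix $d\in\Z$.

\medskip
{\bf 5.1.} We first choose the winding numbers. Neither $\xi_*$ nor $2\xi_*$ is an integer. Put $d_1=\dots=d_{k-2}=1$, take $d_{k-1}\in\{1,2\}$, and define $d_k$ by $\sum d_i=d$. The two candidates for $d_k$ differ by one, so we can arrange that $d_i\xi_*\notin\Z$ for all $i$.

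Let $n\to\infty$ along a sequence of integers with $\operatorname{dist}(n\xi_*,\Z)\to0$, and put
\[
j_i=d_i+n\quad(i<k),\qquad j_k=d_k-(k-1)n .
\]
Then $\sum j_i=d$, and $|j_i|$ is comparable to $n$. Moreover $\operatorname{dist}(j_i\xi_*,\Z)$ is bounded below. So for large $n$,
\begin{equation}\label{eq:gap}
\big||\xi|-\xi_*\big|\ge\frac1{Cn},\qquad |\xi|\ge\frac1{Cn}\qquad\big(0\neq\xi\in j_i^{-1}\Z\big).
\end{equation}
From now on, constants are independent of $n$.

Take Fermi coordinates $(x,y)$ on disjoint collars $|x|<x_0$ of the circles, with $x>0$ in $\Omega$. On $\Gamma_i$, let $y$ increase in the direction of the boundary orientation if $j_i>0$, and in the opposite direction if $j_i<0$. Then $g=dx^2+f(x,y)^2dy^2$, where $f$ is even in $x$ and $f(0,y)=1$.

We work in one collar and put
\[
\ep=\frac{\ell_i}{2\pi|j_i|},\qquad t=\frac x\ep,\qquad z=\frac y\ep\in\R/2\pi j_i\Z .
\]
Then $\ep^{-2}g=dt^2+f^2dz^2$ with $f=1+O(\ep^2t^2)$. In the next lemma, $\tau_2$ is taken with respect to this metric.

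\begin{lemma}\label{lem:approx}
For every $q$ there are finite sums
\[
\Psi=\sum_{l\ge1}\ep^l\psi_l(y),\qquad V=\sum_{l\ge2}\ep^l\big(m_l(t,y)e_1+a_l(t,y)e_2\big),
\]
with the $(m_l,a_l)$ smooth, symmetric and rapidly decaying, such that $U=R_\Psi\exp_uV$ satisfies $\tau_2(U)=O(\ep^qe^{-|t|/2})$. The same bound holds for all derivatives in $(t,z)$.
\end{lemma}

\begin{proof}
We write fields along $U$ in the frame obtained from $(e_1,e_2)$ by parallel transport along $\exp_u$, followed by $R_\Psi$. By rotational invariance, the components of $\tau_2(U)$ depend on $z$ only through $y=\ep z$. They depend on $\Psi$ only through $\partial_z\Psi=\ep\Psi'$ and its derivatives. They have an expansion in powers of $\ep$, whose coefficients are symmetric and rapidly decaying.

We start with $\Psi=0$ and $V=0$, and argue by induction. Suppose that
\[
-\tau_2(U)=\ep^lE(t,y)+O(\ep^{l+1}),\qquad l\ge2,
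\]
and put $e(y)=(E(\cdot,y),Z)$. Since $E_2$ is invariant under $R_\alpha$, the integral of $\langle\tau_2(U),\partial_\alpha R_\alpha U|_{\alpha=0}\rangle$ over the collar is an exponentially small boundary term. Its leading coefficient gives $\int e\,dy=0$. So $\kappa\psi''=e$ has a periodic solution $\psi$.

For $l=2$ we have $e=0$, and we take $\psi=0$. Indeed, no $y$-derivative of $f$ enters at this order, so $E$ is a multiple of $e_1$.

The operator $L_0$ is self-adjoint with essential spectrum $[1,\infty)$, and its symmetric kernel is spanned by $Z$. Hence
\[
L_0(m,a)=\psi''Y-E
\]
has a symmetric, rapidly decaying solution depending smoothly on $y$. Add $\ep^{l-2}\psi$ to $\Psi$, and add
\[
\ep^{l-1}\psi'\,t\omega\,e_1+\ep^l(me_1+ae_2)
\]
to $V$. By Theorem~\ref{thm:spec}(3), the change of $-\tau_2$, linearized at the flat wall, is
\[
\ep^l\big(-\psi''Y+L_0(m,a)\big)+O(\ep^{l+1})=-\ep^lE+O(\ep^{l+1}).
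\]
The coefficients in the expansions of $V$, $\partial_z\Psi$ and $f-1$ start at order $\ep^2$, and the increments of $V$ and $\partial_z\Psi$ start at order $\ep^{\max(l-1,2)}$. So all the other terms are $O(\ep^{l+1})$.
\end{proof}

Fix $q=20$. In $x_0/2\le|x|\le 3x_0/4$, cut $U$ off to the poles, symmetrically and in normal coordinates at the poles. The error is exponentially small in $n$. Extend $U$ by the north pole on the rest of $\Omega$, and by the south pole on the rest of $\iota\Omega$.

For $\beta\in(\R/2\pi\Z)^k$, let $U_\beta:M\to S^2$ be obtained by applying $R_{\beta_i}$ in the $i$-th collar. This map is symmetric. It sends $\Omega$ into a small neighborhood of the northern hemisphere, and it winds $\Gamma_i$ around the equator $j_i$ times. Hence
\begin{equation}\label{eq:deg}
\deg U_\beta=\sum j_i=d .
\end{equation}

\medskip
{\bf 5.2.} We now use the metric $n^2g$, which has uniformly bounded geometry. In each collar it differs from $\ep^{-2}g$ by a constant factor, bounded above and below, which we suppress. We extend $\langle t\rangle$ to $M$ as an $\iota$-invariant weight which is comparable to $n$ outside the collars and has bounded logarithmic derivatives. The norms $\|\cdot\|_{l,j}$ are then defined on $M$.

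Write $U=U_\beta$ and $\cZ_i=\partial U_\beta/\partial\beta_i$. The $\cZ_i$ have disjoint supports, and $\|\cZ_i\|^2$ is comparable to $n$. In the $i$-th collar, in the frame used above and uniformly in $\beta$, we have
\begin{equation}\label{eq:facts}
\begin{gathered}
dU=O(e^{-|t|/2}),\qquad \cZ_i=Z+O(n^{-2}e^{-|t|/2}),\\
\tau_2(U),\ L_U\cZ_i=O(n^{-20}e^{-|t|/2}).
\end{gathered}
\end{equation}
These bounds also hold for derivatives. The last one follows from $L_U\cZ_i=-\nabla_{\beta_i}\tau_2(U_\beta)$. Moreover, the coefficients of $L_U-L$ are $O(n^{-2}\langle t\rangle^2)$.

Let $\Pi$ be the orthogonal projection onto the complement of the span of the $\cZ_i$.

\begin{proposition}\label{prop:linear}
For large $n$, all $\beta$, and all symmetric $W\in H^4$ with $\Pi W=W$,
\[
\|W\|_{H^4}\le Cn^5\|\Pi L_UW\| .
\]
\end{proposition}

\begin{proof}
Let $\zeta(x)$ be an even cutoff which is supported in $|x|<x_0$ and equals $1$ on $|x|\le 3x_0/4$. By \eqref{eq:facts} there is a unique decomposition
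\[
W=\sum_i(\alpha_i+f_i(z))\cZ_i+\widehat W
\]
with the following properties. The $\alpha_i$ are constants, and the $f_i$ contain only frequencies $0<|\xi|\le1/2$. In each collar, the Fourier coefficients of $\zeta\widehat W$ with $|\xi|\le1/2$ are orthogonal to $Z$.

Put $W^\circ=W-\sum\alpha_i\cZ_i$ and $S=\sum\|f_i'\|+\|\widehat W\|_{0,2}$. We claim that
\begin{equation}\label{eq:claim}
S\le n^3\|L_UW^\circ\|
\end{equation}
for large $n$. Otherwise there is a sequence with $n\to\infty$, $S=1$ and $\|L_UW^\circ\|\le n^{-3}$.

\emph{Step 1.} We have $\|f_i\|\le Cn$, and the $L^2$ norm of each derivative of $f_i$ is at most $\|f_i'\|$. Write
\[
L_U(f_i\cZ_i)=[L_U,f_i]\cZ_i+f_iL_U\cZ_i ,
\]
and similarly for $L(f_iZ)$. The commutators contain only derivatives of $f_i$. So \eqref{eq:facts} gives
\begin{equation}\label{eq:comm}
\begin{aligned}
\|\langle t\rangle^4L_U(f_i\cZ_i)\|&\le C\|f_i'\|+o(1),\\
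\|L_U(f_i\cZ_i)-L(f_iZ)\|&\le Cn^{-2}.
\end{aligned}
\end{equation}
In particular $\|L_U\widehat W\|\le C$. Elliptic estimates on unit balls then give $\|\widehat W\|_{4,2}\le C$.

\emph{Step 2.} Regard $v=f_iZ+\zeta\widehat W$ as a field along the wall on the flat cylinder $\R\times(\R/2\pi j_i\Z)$. Then
\[
\|Lv\|_{0,4}\le Cn^{-2}.
\]
This follows from \eqref{eq:comm} and from the bound for $L_U-L$. The terms containing derivatives of $\zeta$ are supported where $\langle t\rangle^{-4}\le Cn^{-2}\langle t\rangle^{-2}$, so they obey the same bound.

The frequencies $|\xi|>\Xi$ contribute at most $C/\Xi$ to $\|\zeta\widehat W\|_{2,4}$. To the other frequencies we apply Lemma~\ref{lem:uniform} and \eqref{eq:gap}, and sum the squares. This gives
\[
\|f_i'\|+\|\zeta\widehat W\|_{2,4}\le C\Xi^{-1}+C_\Xi\,\delta+C_{\Xi,\delta}\,n^{-1}.
\]
Choose first $\Xi$ large and then $\delta$ small. Since also $\|(1-\zeta)\widehat W\|_{2,4}\le Cn^{-2}$, we conclude that
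\begin{equation}\label{eq:local}
\sum\|f_i'\|+\|\widehat W\|_{2,4}\to0 .
\end{equation}

\emph{Step 3.} We have $\|\widehat W\|\le Cn^2$. Hence \eqref{eq:comm} and \eqref{eq:local} give
\[
(L_U\widehat W,\widehat W)=(L_UW^\circ,\widehat W)-\sum\big(L_U(f_i\cZ_i),\widehat W\big)\to0 .
\]
The coefficients of $B_U$ in \eqref{eq:LJ} decay exponentially in $t$. So \eqref{eq:local} implies $\|J\widehat W\|\to0$.

\emph{Step 4.} Over $\Omega$, trivialize $U^{-1}TS^2$ by a fixed orthonormal frame near the northern hemisphere. There $J$ is the scalar Laplacian $\Delta$, up to terms of order at most one with coefficients $O(e^{-|t|/2})$. Let $W_1$ be $\widehat W|_\Omega$ multiplied by a cutoff which vanishes for $t\le1$ and equals $1$ for $t\ge2$. Then $\|\Delta W_1\|\to0$.

On the fixed surface $(\Omega,g)$, Hardy's inequality and the $H^2$ estimate for the Dirichlet problem give
\[
\|\operatorname{dist}(\cdot,\partial\Omega)^{-2}W_1\|\le C\|W_1\|_{H^2}\le C\|\Delta W_1\| .
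\]
The two outer terms scale in the same way, so they satisfy the same inequality for $n^2g$. By symmetry and \eqref{eq:local}, $\|\widehat W\|_{0,2}\to0$. This contradicts $S=1$ and proves \eqref{eq:claim}.

Finally $W=\Pi W^\circ$, so
\[
\|W\|\le\|W^\circ\|\le Cn^2S\le Cn^5\|L_UW^\circ\| .
\]
By \eqref{eq:facts} and self-adjointness, $\|L_UW^\circ-\Pi L_UW\|\le Cn^{-19}\|W^\circ\|$. We absorb this term and apply the elliptic estimate once more.
\end{proof}

\section{Main result and examples}

{\bf 6.1.} We can now solve the nonlinear equation.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a closed connected oriented Riemannian surface which has a mirror with at least two circles. For every $d\in\Z$ there is a sequence of proper biharmonic maps of degree $d$ from $(M,g)$ to the round sphere $S^2$ whose bienergies tend to infinity.
\end{theorem}

\begin{proof}
We keep the metric $n^2g$, since a constant rescaling does not affect biharmonicity. For symmetric $W$, the $L^2$ gradient of $W\mapsto E_2(\exp_UW)$ is a symmetric field
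\[
\mathcal F_\beta(W)=-\tau_2(U)+L_UW+\mathcal N(W).
\]
The Sobolev embeddings $H^4\subset C^2$ and $H^4\subset W^{3,4}$ hold with uniform constants. Hence, on a fixed small ball of $H^4$,
\[
\|\mathcal N(W)-\mathcal N(W')\|\le C(\|W\|_{H^4}+\|W'\|_{H^4})\|W-W'\|_{H^4}.
\]

On symmetric fields in the range of $\Pi$, the operator $\Pi L_U$ is self-adjoint and Fredholm. By Proposition~\ref{prop:linear} it has an inverse of norm at most $Cn^5$. Also $\|\tau_2(U)\|\le Cn^{-19}$. So the contraction principle gives a unique symmetric solution $W_\beta$ of
\[
\Pi\mathcal F_\beta(W)=0,\qquad \Pi W=W,\qquad\|W\|_{H^4}\le n^{-10}.
\]
By the implicit function theorem, it is of class $C^1$ in $\beta$. Write $\mathcal F_\beta(W_\beta)=\sum\lambda_l\cZ_l$ and $\varphi_\beta=\exp_{U_\beta}W_\beta$.

The function $E_2(\varphi_\beta)$ has a critical point on the compact torus $(\R/2\pi\Z)^k$. At this point,
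\[
0=\sum_l\lambda_l\Big(\cZ_l,\ \cZ_i+\nabla_{\beta_i}W_\beta+O(|W_\beta||\cZ_i|)\Big)\qquad(i=1,\dots,k).
\]
Differentiating $(\cZ_l,W_\beta)=0$ gives
\[
(\cZ_l,\nabla_{\beta_i}W_\beta)=-(\nabla_{\beta_i}\cZ_l,W_\beta)=o(1).
\]
So the matrix of this linear system, divided by $n$, is a small perturbation of a uniformly positive diagonal matrix. Hence every $\lambda_l$ vanishes, and $\varphi_\beta$ is biharmonic.

The map $\varphi_\beta$ is smooth by elliptic regularity, and it has degree $d$ by \eqref{eq:deg}. In the original metric its bienergy is
\[
E_2(\varphi_\beta)=(1+o(1))\,\frac{\|\sigma\|^2}{2}\sum_{i=1}^k\frac{(2\pi|j_i|)^3}{\ell_i^2}.
\]
Thus $\varphi_\beta$ is not harmonic, and its bienergy tends to infinity with $n$.
\end{proof}

\begin{corollary}\label{cor:sym}
Let $(M,g)$ be as in Theorem~\ref{thm:main}, and let $N$ be a simply connected symmetric space of compact type. Then every homotopy class of maps $M\to N$ contains proper biharmonic maps of arbitrarily large bienergy.
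\end{corollary}

\begin{proof}
The tension and bitension fields of a map into a Riemannian product are computed factor by factor. So we may assume that $N$ is irreducible.

We use the following known fact. The group $\pi_2(N)$ is $0$, $\Z_2$ or $\Z$, and it is generated by a totally geodesic isometric immersion $\psi$ of a round two-sphere (\cite{BRS}, \cite[Chapter 3]{BR}). If $\pi_2(N)=0$, any totally geodesic two-sphere will do, and one exists by \cite{He}.

Since $N$ is simply connected, every map $M\to N$ is homotopic to $\psi\circ\varphi$ for some $\varphi:M\to S^2$. Moreover $\tau(\psi\circ\varphi)=d\psi(\tau(\varphi))$ and $\tau_2(\psi\circ\varphi)=d\psi(\tau_2(\varphi))$. The radius of the sphere does not affect biharmonicity, so Theorem~\ref{thm:main} applies.
\end{proof}

\medskip
{\bf 6.2.} We give some surfaces to which the theorem applies.

\smallskip\noindent
{\bf Example 1.} Every rectangular flat torus $\R^2/(a\Z\times b\Z)$ has the mirror $(x,y)\mapsto(-x,y)$, with two circles. So it admits infinitely many biharmonic maps of degree $\pm1$ into $S^2$. This includes the square torus. By \cite{EW}, these homotopy classes contain no harmonic map.

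\smallskip\noindent
{\bf Example 2.} A torus with a metric $dx^2+\phi(x)^2dy^2$, where $\phi$ is any smooth positive periodic function, has the mirror $(x,y)\mapsto(x,-y)$, with two circles. So the same conclusion holds for all tori of revolution. Examples 1 and 2 answer the question of \cite{WOY} for every torus considered there.

\smallskip\noindent
{\bf Example 3.} The theorem applies to every closed connected embedded surface in $\R^3$ which is symmetric in a plane meeting it in at least two curves. It also applies to the double of every compact oriented hyperbolic surface with at least two geodesic boundary components. Both families contain surfaces of every genus at least two.

\begin{remark}\label{rem:open}
The mirror restricts the linear analysis to symmetric fields. Without it, the wall has further degenerate modes, coming from translations in $t$ and from horizontal rotations of the target. One would also need to control the antisymmetric solutions of $K_\xi v=0$ for $0\le\xi<1$. We have not done this. In particular, we do not decide whether every Riemannian torus admits a biharmonic map of degree one into the round sphere.
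\end{remark}

\end{document}
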